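\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Th}{Th}

\begin{document}

\title{A converse to the real small resolution theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two small resolutions of a real algebraic variety have the same homology with $\Z/2$ coefficients. We prove that, up to stabilization, they need have no other homotopy invariant in common, and we determine which generalized homology theories have a real intersection version.
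\end{abstract}

\maketitle

Let $\pi:\widetilde X\to X$ be a resolution of an $n$-dimensional real algebraic variety. It is \emph{small} if $\dim\{x\ ;\ \dim\pi^{-1}(x)\ge i\}<n-2i$ for all $i\ge1$. Varieties and dimensions refer to real points, as in \cite{bcr} and \cite{mp}. As part of their problem on real intersection homology, Goresky and MacPherson \cite{gm} (Problem 7) asked whether $H_*(\widetilde X;\Z/2)$ depends only on $X$. Affirmative answers were given by Totaro \cite{totaro}, van Hamel \cite{vanhamel}, McCrory and Parusi\'nski \cite{mp}, and Hone \cite{hone}. We use the version of \cite{mp} (Theorem 4.1), which identifies this homology with the real intersection homology of $X$. Here we ask what else the small resolutions of $X$ have in common. The answer limits what any finer intersection theory for real varieties could contain.

For a finite connected complex $K$ and large $n$, let $M_n(K)$ be the boundary of a regular neighborhood of $K$ in $\R^{n+1}$. This closed manifold has the homotopy type of $K$ in dimensions below $n-\dim K$. We prove that $K$ and $K'$ have the same $\Z/2$ Betti numbers if and only if there is a finite complex $P$ such that
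$$
M_n(K)\,\#\,M_n(P)\quad\text{and}\quad M_n(K')\,\#\,M_n(P)
$$
are small resolutions of one compact real algebraic variety for all large $n$ (Theorem \ref{main}). If a finite chain of varieties is allowed, then $M_n(P)$ can be taken to be a connected sum of products of two spheres. If $K$ and $K'$ are first suspended, a chain exists with no added summand (Theorem \ref{stable}).

We also prove that two finitely presented groups with isomorphic $H_1(-;\Z/2)$ are always the fundamental groups of two small resolutions of one variety (Corollary \ref{groups}). Finally, a generalized homology theory is compatible with real small resolutions if and only if it is a sum of shifts of $\Z/2$ homology (Theorem \ref{theories}). So no real intersection $K$-theory or stable homotopy theory can be computed by small resolutions. For the problem of generalized intersection homology in other settings see \cite{rs}, \cite{banagl}, \cite{hw}.

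The closest earlier results that we know concern real flops. Benedetti and Marin \cite{bm} classified closed $3$-manifolds up to the corresponding surgeries, and Totaro \cite{totaro} (Theorem 5.1) found the Stiefel-Whitney numbers that real flops preserve. If arbitrary smooth blow-ups are allowed, all closed connected manifolds of a given dimension are equivalent, by a theorem of Mikhalkin \cite{mikhalkin}. Our algebraic constructions use approximation methods from \cite{ak} and \cite{bt}. The Appendix proves a form of the Kahn-Priddy theorem \cite{kp} by the singularity method of Koschorke \cite{koschorke}.

Homology and cohomology have $\Z/2$ coefficients unless we say otherwise, and $\proj^a$ is real projective space.

\section{Reflection singularities}\label{singularities}

Let $Z$ be a closed smooth manifold, and let $A$ and $L$ be Euclidean vector bundles on $Z$ of ranks $j+1\ge2$ and $1$. Put $B=A\otimes L$. A nonzero vector $x$ in a fiber of $B$ determines a line in the fiber of $A$. Let $r_x$ be the orthogonal reflection that reverses this line. Then $|x|^2r_x$ is a quadratic function of $x$. The index $\sigma$ will always be $0$ or $1$, so $r_x^\sigma$ is the identity or $r_x$.

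We write $S(-)$ and $D(-)$ for sphere and disk bundles. Let
$$
Y=S(B\oplus\R)=\{(x,t)\ ;\ |x|^2+t^2=1\},\qquad q=1-t,
$$
and identify $Z$ with $\{q=0\}$. Near $Z$ we use $x$ as a fiber coordinate on $Y$. There $q$ is $|x|^2$ times a unit.

A \emph{smooth model} consists of the following data:
\begin{enumerate}
\item a closed smooth hypersurface $W\subset\R^{n+2}$;
\item an embedding $Y\subset W$, with a tubular neighborhood modeled on the pullback of $A$, whose fiber coordinate we call $z$;
\item a smooth function $F_0$ on $W$ that equals $|z|^2-q^8$ near $Z$ and has $0$ as a regular value on $W\setminus Z$.
\end{enumerate}
Thus $\dim Z=n-2j-1$. Let $\mathfrak a$ be the ideal $(z,q^3)^3$ of smooth functions near $Z$. A smooth function $F$ on $W$ is \emph{admissible} if $F-F_0\in\mathfrak a$ and $0$ is a regular value of $F$ on $W\setminus Z$.

For $x\in B$ small and $y\in A$, $|y|<3$, let $\beta_\sigma(x,y)\in W$ be the point with coordinates $x$ and $z=q^4r_x^\sigma y$. Since $qr_x^\sigma$ is smooth, $\beta_\sigma$ is smooth and $z\circ\beta_\sigma$ is divisible by $q^3$. So for admissible $F$ we have
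\begin{equation}\label{chart}
F\circ\beta_\sigma=q^8\,(|y|^2-1+q\,e_\sigma)
\end{equation}
with $e_\sigma$ smooth. Also $F-F_0=O(|z|^3+q^9)$, so the zeros of $F$ near $Z$ satisfy
\begin{equation}\label{horn}
|z|\le 2q^4 .
\end{equation}
Glue the hypersurface $\{|y|^2-1+qe_\sigma=0\}$ to $F^{-1}(0)\setminus Z$ by $\beta_\sigma$ along $x\ne0$. By \eqref{horn} the result is a closed smooth $n$-manifold $M_\sigma(F)$. It maps onto $F^{-1}(0)$, and the preimage of $Z$ is $S(A)$.

\begin{thm}\label{algebraic}
For every smooth model there are a compact real algebraic variety $X$ and small resolutions $X_\sigma\to X$ with $X_\sigma$ diffeomorphic to $M_\sigma(F_0)$. Both resolutions are isomorphisms over the complement $X^\circ$ of a copy of $Z$.

A map from a finite complex to $F_0^{-1}(0)\setminus Z$ corresponds under these two diffeomorphisms, up to homotopy, to one and the same map to $X^\circ$.
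\end{thm}

\begin{proof}
If all the members $F_\tau$ of a line segment of functions are admissible, the pairs $(M_\sigma(F_\tau),S(A))$ form a smooth proper family. By Ehresmann's theorem this family is trivial, and so is the family of complements $F_\tau^{-1}(0)\setminus Z$. Thus for both assertions we may replace $F_0$ by any function joined to it by such segments.

\vskip.1in
(1) \emph{We make $W$ and $Y$ algebraic.} By \cite{bt}, $Z$ has a nonsingular algebraic model on which $A$ and $L$ are algebraic subbundles of trivial bundles. Say $A\subset Z\times\R^a$. With the induced metrics, $Y$ becomes a nonsingular algebraic subset of some $\R^N$, with $N$ as large as we like. Let $h_1,\dots,h_s$ generate its ideal.

Write $W=g^{-1}(0)\subset\R^{n+2}$, where $0$ is a regular value and $g=1$ outside a compact set. Then $W\subset\R^N$ is the regular zero set of $G(v,u)=(g(v)+|u|^2,u)$. After a compactly supported isotopy of $\R^N$, the submanifold $Y\subset W$ is the algebraic one. The first component of $G$ is positive for $|w|\ge R$, for some $R$.

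Since $Y$ is nonsingular, $G=\sum h_iG_i$ with $G_i$ smooth. Approximate the $G_i$ by polynomials in the $C^1$ topology on $|w|\le3R$, and add $(\sum h_i^2)(|w|/2R)^{2m}$ to the first component. For large $m$ this term is small on $|w|\le R$. It dominates on $|w|\ge3R$, since there $\sum h_i^2$ is bounded below by a constant times a power of $|w|$. The new zero set is a nonsingular algebraic set containing $Y$, and nearest point projection to $W$ is a diffeomorphism fixing $Y$. So we may assume that $W$ is algebraic. Let $I$ be the ideal of regular functions on $W$ vanishing on $Y$.

\vskip.1in
(2) \emph{We make $F_0$ regular.} Extend $z$ to a smooth map $W\to\R^a$ and write it as $\sum h_ig_i$. Approximate the $g_i$ by polynomials, and multiply by a regular matrix function that restricts on $Y$ to the orthogonal projection onto $A$. We get a regular map $\zeta:W\to\R^a$ vanishing on $Y$, whose derivative maps the normal bundle of $Y$ isomorphically onto $A$ and is close to $dz$. Changing the smooth model by a diffeomorphism of $W$ fixing $Y$, we may assume $\zeta\equiv z$ modulo $(z)^2$.

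Let $\tilde q$ be a regular extension of $q|Y$ to $W$, and put
$$
F_*=|\zeta|^2-\tilde q^{\,8},\qquad \kappa=\tilde q^{\,6}+\textstyle\sum h_i^2 .
$$
The zero set of $\kappa$ is $Z$. Since $\tilde q\equiv q$ modulo $(z)$, we have $F_*-F_0\in\mathfrak a$ and $\kappa\in(z,q^3)^2$.

Let $\chi:\R\to[0,1]$ be smooth, with compact support, and equal to $1$ near $0$. For $0\le\tau\le1$ put
$$
F_\tau=F_0+\tau\,\chi(q/\epsilon)\,\chi(|z|/\epsilon)\,(F_*-F_0).
$$
The estimate \eqref{horn} holds uniformly in $\tau$ and $\epsilon$. So for small $\epsilon$, near a zero of $F_\tau$ in the support of the cutoff we have $\chi(|z|/\epsilon)=1$. There the error term in \eqref{chart} is $\tau\chi(q/\epsilon)\,q\,e$, with $e$ independent of $\epsilon$. Differentiating in $y$ shows that $F_\tau$ is admissible.

Now $F_1=F_*$ near $Z$, so $F_1=F_*+\kappa^2h_0$ with $h_0$ smooth. Let $h$ be a polynomial that is $C^1$ close to $h_0$, and put
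$$
F=F_*+\kappa^2h,\qquad X=F^{-1}(0).
$$
The segment from $F_1$ to $F$ consists of admissible functions. On a fixed neighborhood of $Z$ this follows from \eqref{chart} and \eqref{horn}, with bounds uniform for $\|h-h_0\|_{C^1}\le1$. Outside that neighborhood it follows from the openness of transversality.

\vskip.1in
(3) \emph{We construct the resolutions.} Let $\rho_\sigma$ be a regular $a\times a$ matrix function on $W$ that acts on $A$, over $Y$, as $|x|^2r_x^\sigma$. The ideal
$$
\mathfrak b_\sigma=(\tilde q^{\,5},\rho_\sigma\zeta)+I^2
$$
has zero set $Z$. A set of generators defines a map from $X\setminus Z$ to a projective space. Let $\Gamma_\sigma$ be the Zariski closure of its graph, and let $X_\sigma$ be the set of points of $\Gamma_\sigma$ that are nonsingular in dimension $n$. This is a nonsingular real algebraic variety.

We work in a Zariski neighborhood of a point $s_0\in Z$. Choose regular frames for $A$ and $L$. Extend to regular functions on this neighborhood the coordinate vector $x$ and the symmetric Gram matrix $H$ of the frame of $A$. For the moment let $z$ denote a vector of $j+1$ regular functions giving the coordinates of $\zeta$ modulo $I^2$ in this frame. Then $I=(z)$, and $(x,z)$ is part of a coordinate system on $W$ at $s_0$. Put
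$$
\delta=x^{\mathsf T}Hx,\qquad \rho=\delta\cdot1-2\sigma\,xx^{\mathsf T}H .
$$
Then $\rho^2=\delta^2$ and $\rho^{\mathsf T}H\rho=\delta^2H$, and $\tilde q\equiv u\delta$ modulo $I$ for a unit $u$. Since $\delta^2z=\rho(\rho z)$, it follows that
$$
\mathfrak b_\sigma=(\delta^5,\rho z)+I^2 .
$$
Consider the variety of pairs $(w,y)$, $y\in\R^{j+1}$, such that $z=\delta^3\rho y$. It is nonsingular over $s_0$. On it we have $\rho z=\delta^5y$, so $\mathfrak b_\sigma$ pulls back to $(\delta^5)$. Since $|\zeta|^2\equiv z^{\mathsf T}Hz$ modulo $I^3$, we also have
$$
F=\delta^8F^\sharp,\qquad F^\sharp\equiv y^{\mathsf T}Hy-u^8 \pmod\delta .
$$
Let $\mc M=\{F^\sharp=0\}$. Its fiber over $s_0$ is an ellipsoid, along which $\mc M$ is nonsingular. The projection $\mc M\to X$ is an isomorphism over $\delta\ne0$, and it lifts regularly to $\Gamma_\sigma$ because $\mathfrak b_\sigma$ becomes principal. Conversely, $y=\rho z/\delta^5$ is regular on the chart of $\Gamma_\sigma$ where $\delta^5$ generates $\mathfrak b_\sigma$. So a Zariski neighborhood of the ellipsoid in $\mc M$ is isomorphic to a Zariski open subset of $X_\sigma$.

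The same computation, made with smooth functions and the tubular coordinates, gives the chart $\beta_\sigma$ of $M_\sigma(F)$, up to rescaling $y$ by a unit. In each of the two charts the ideal $\mathfrak b_\sigma$ is generated by $\tilde q^{\,5}$, and the entries of $y$ are, up to a unit, quotients of elements of $\mathfrak b_\sigma$ by this generator. So the identity of $X\setminus Z$ extends to a diffeomorphism between the charts. Hence $M_\sigma(F)$ is diffeomorphic to a compact open subset of $X_\sigma$ containing the graph. The graph is dense in $X_\sigma$ in the Euclidean topology, so this subset is $X_\sigma$.

The map $X_\sigma\to X$ is regular and proper. It is an isomorphism over $X\setminus Z$, and its fibers over $Z$ are $j$-spheres. It is small because $\dim Z=n-2j-1$.
\end{proof}

\begin{rem}
For $j=1$ the variety $X$ is topologically a family of cones on a torus along $Z$, as in the real flops of \cite{totaro}. We do not claim that the complexifications of our resolutions are small.
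\end{rem}

\section{Moves on finite complexes}\label{moves}

Now let $Z$ be a finite complex, with bundles $A$, $L$, $B=A\otimes L$ as before. Put
$$
\Lambda=S(A)\times_ZS(B),\qquad p_\sigma:\Lambda\to S(A),\quad p_\sigma(y,x)=r_x^\sigma y .
$$
Given finite complexes $T$, $U$ and maps $U\leftarrow T\to\Lambda$, let $K_\sigma$ be the double mapping cylinder of
$$
U\longleftarrow T\longrightarrow\Lambda\overset{p_\sigma}{\longrightarrow}S(A).
$$
We say that $K_0$ and $K_1$ differ by a \emph{move} of level $j$. If $N_0$ is a subcomplex of $U$, it is a move \emph{relative to} $N_0$. A relative move can be pushed out along any map from $N_0$ to a finite complex, and it can be multiplied by any finite complex. A wedge of moves of the same level is a move.

We recall Wall's classification of stable thickenings \cite{wall}. If $P$ is a compact stably parallelizable manifold of the simple homotopy type of $K$, then for large $l$ the manifold $P\times D^l$ is diffeomorphic to a regular neighborhood of $K$ in Euclidean space. So for large $n$ the manifold $M_n(K)$ depends only on the simple homotopy type of $K$, and simple homotopy equivalences are induced by diffeomorphisms of regular neighborhoods. We have $M_n(K\vee K')=M_n(K)\,\#\,M_n(K')$ and $M_n(S^i)=S^i\times S^{n-i}$.

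\begin{thm}\label{realize}
If the connected complexes $K_0$ and $K_1$ differ by a move, then for all large $n$ the manifolds $M_n(K_0)$ and $M_n(K_1)$ are diffeomorphic to small resolutions $X_0$ and $X_1$ of a compact real algebraic variety $X$.

Moreover, there are a map $U\to X^\circ$ and maps $K_\sigma\to X_\sigma$ with left homotopy inverses such that $U\to X^\circ\to X_\sigma$ is homotopic to $U\to K_\sigma\to X_\sigma$.
\end{thm}

\begin{proof}
Replace $Z$ by a suitable disk bundle over a regular neighborhood of $Z$ in Euclidean space. Then $Z$ is a compact manifold with boundary, of dimension as large as we like, and $TZ\oplus A\oplus B$ is stably trivial. This does not change the simple homotopy type of $K_\sigma$. With $Y$ and $q$ as in Section \ref{singularities}, the manifold $V_0=Y\times_ZD(A)$ is stably framed. So is $\Lambda=\{q=1,\ |z|=1\}\subset\partial V_0$.

Let $U^+$ be the double mapping cylinder of $U\leftarrow T\to\Lambda$. Attach handles to $\Lambda\times[0,1]$ along $\Lambda\times1$, one for each cell of $(U^+,\Lambda)$. The cells have small dimension compared with $\Lambda$. So each attaching map can be represented by a sphere embedded in the upper boundary, with a normal framing such that the stable framing extends over the handle. We obtain a stably framed manifold $C$, simple homotopy equivalent to $U^+$ relative to $\Lambda$.

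Let $F_0=|z|^2-q^8$ on $V_0$. Identify $\{|z|=1,\ |F_0|\le\epsilon\}$ with $\Lambda\times[-\epsilon,\epsilon]$ so that $F_0$ is the second coordinate, and put
$$
V=V_0\cup\big(C\times[-\epsilon,\epsilon]\big).
$$
Then $V$ is stably parallelizable, and $F_0$ extends smoothly to $V$ with zero set $\{|z|=q^4,\ q\le1\}\cup C$. We round the corners of $C$ away from $\Lambda$, and then those of $V$, which do not meet $Y$ or the zero set. Away from $Z$, the value $0$ is regular for $F_0$ and for $F_0|\partial V$.

The substitution $z=q^4r_x^\sigma y$ replaces the zero set by a compact manifold
$$
P_\sigma=C\cup\big(S(A)\times_ZD(B)\big),
$$
glued along $\Lambda$ by $(y,x)\mapsto(r_x^\sigma y,x)$. It has the simple homotopy type of $K_\sigma$. Clearly $P_0$ is stably parallelizable. For $\sigma=1$, the derivative of the gluing map on $TZ\oplus A\oplus B$ is triangular, with diagonal $(1,r_x,1)$. The automorphism $r_x$ is $-1$ on a subbundle isomorphic to $L$, and $1$ on its complement. So it is stably homotopic to the automorphism $-1$ of $L$. This is pulled back from $Z$, and hence extends over $S(A)\times_ZD(B)$. Therefore $P_1$ is also stably parallelizable.

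Choose a boundary defining function $g\ge0$ on $V$ that is pulled back from $Z$ near $Y$, and let
$$
W=\{(v,u)\in V\times\R^l\ ;\ |u|^2=g(v)\}\cong\partial(V\times D^l).
$$
For large $l$ this embeds as a hypersurface in Euclidean space. Together with the pullbacks of $Y$ and $F_0$, it is a smooth model over the closed manifold $\partial(Z\times D^l)$. For this model
$$
M_\sigma(F_0)=\{(p,u)\in P_\sigma\times\R^l\ ;\ |u|^2=g(p)\}\cong\partial(P_\sigma\times D^l)\cong M_n(K_\sigma).
$$
The projection to $P_\sigma$ has the section $u=(\sqrt g,0,\dots,0)$, and the two sections agree on $C$. Both assertions now follow from Theorem \ref{algebraic}.
\end{proof}

In particular moves preserve Betti numbers, by \cite{mp}. We say that two closed manifolds are \emph{small equivalent} if they are joined by a finite chain in which consecutive terms are diffeomorphic to small resolutions of a common compact variety.

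For the moves we shall use, $S(A)$ and $S(B)$ have sections $y_0$ and $x_0$. Define
\begin{equation}\label{twist}
t:S(B)\to S(A),\qquad t(x)=r_{x_0}r_x\,y_0 .
\end{equation}
Then $t(x_0)=y_0$. So $t$ induces a map from $\Th_B=S(B)/x_0(Z)$ to $\Th_A=S(A)/y_0(Z)$, which we also call $t$. We write $C(f)$ for the mapping cone of $f$.

\begin{prop}\label{basic}
Up to relative homotopy equivalence, we have the following moves. In (b) and (c), $J$ and $K$ are pointed finite complexes, $J$ is a suspension, and $f:J\to K$ is a pointed map.

(a) $S(A)\cup_tD(B)$ and $S(A)\cup_ZS(B\oplus\R)$ differ by a move relative to $S(A)$.

(b) For pointed maps $h:J\to\Th_B$ and $\lambda:\Th_A\to K$, the cones $C(f)$ and $C(f+\lambda th)$ differ by a move relative to $K$.

(c) Let $Q$ be a finite complex, and let $w$ be a product of squares in the group $[\Sigma Q_+,K]$. For any $h:J\to\Sigma Q_+$, the cones $C(f)$ and $C(f+wh)$ differ by a move of level $1$ relative to $K$.
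\end{prop}

\begin{proof}
Replacing $p_1$ by $r_{x_0}p_1$ does not change $K_1$. Let $T\subset\Lambda$ be the fiberwise wedge $(S(A)\times x_0)\cup(y_0\times S(B))$. On $S(A)\subset T$ both maps $p_\sigma$ are now the identity. On $S(B)\subset T$ they are $t_0=y_0$ and $t_1=t$. For (a) take $U=T\cup_{S(B)}D(B)$.

For (b) first take $U=K\vee\Th_B$, and map $T$ to $U$ by collapsing $Z$ and applying $\lambda\vee1$. Then $K_\sigma$ is the homotopy pushout of
$$
K\vee\Th_B\overset{\lambda\vee1}{\longleftarrow}\Th_A\vee\Th_B\overset{(1,t_\sigma)}{\longrightarrow}\Th_A .
$$
Thus $K_\sigma\simeq K$, and the inclusion of $U$ becomes
\begin{equation}\label{retraction}
(1,\lambda t_\sigma):K\vee\Th_B\to K .
\end{equation}
Now attach a cone to $U$ along $f+h$.

For (c) write $w=w_1^2\cdots w_s^2$. Let $Z$ be the disjoint union of $s$ copies of $Q$, and let $A=B=\R^2$. Then $\Th_A=\Th_B=\bigvee_s\Sigma Q_+$. For suitable orientations $t$ has degree $2$ in the suspension coordinate. Apply (b) with $\lambda=(w_1,\dots,w_s)$ and with $h$ followed by the pinch map.
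\end{proof}

\begin{cor}\label{groups}
Two finitely presented groups with isomorphic $H_1(-;\Z/2)$ are the fundamental groups of two small resolutions of a compact real algebraic variety.
\end{cor}

\begin{proof}
Choose generating sets of the same size, in each of which the first elements map to a basis of $H_1$ and the others map to zero. The two groups of relations then have the same image in $H_1$ of the free group. So after adding redundant relators we can pair the two lists of relators, in such a way that paired relators differ by a product of squares. Apply Proposition \ref{basic} (c), with $Q$ a finite set, and Theorem \ref{realize}.
\end{proof}

\section{The converse theorem}\label{converse}

\begin{thm}\label{main}
For finite connected complexes $K$ and $K'$ the following are equivalent:
\begin{enumerate}
\item $K$ and $K'$ have the same $\Z/2$ Betti numbers.
\item There is a finite wedge of spheres $P$ such that $M_n(K\vee P)$ and $M_n(K'\vee P)$ are small equivalent for all large $n$.
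\item There is a finite connected complex $P$ such that, for all large $n$, the manifolds $M_n(K\vee P)$ and $M_n(K'\vee P)$ are diffeomorphic to small resolutions of one compact real algebraic variety.
\end{enumerate}
\end{thm}

All moves in this section have level $1$. Let $\approx$ be the equivalence relation on finite connected complexes generated by moves, homotopy equivalences, and $K\approx K\vee S^i$ for $i\ge1$. The main step is to show that $K\cup_ae^{m+1}\approx K$ whenever the attaching map $a$ is zero in reduced homology. We call such a cell \emph{null-homologous}.

A finite pair $(N,N_0)$, with $N$ connected and $N_0\neq\emptyset$, is \emph{negligible} if $K\cup_gN\approx K$ for every map $g$ from $N_0$ to a finite connected complex $K$. Negligible pairs are preserved by pushouts, composition of inclusions, relative homotopy equivalences, and relative moves. If $a:S^m\to K$ is null-homotopic in $K'$, where $(K',K)$ is negligible, then
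\begin{equation}\label{kill}
K\cup_ae^{m+1}\approx K'\cup_ae^{m+1}\simeq K'\vee S^{m+1}\approx K .
\end{equation}

A connected CW complex $\mc K$ is \emph{saturated} if, for each negligible pair $(N,N_0)$, every map $N_0\to\mc K$ extends to $N$. Up to homotopy there are only countably many finite pairs, and countably many maps between two finite complexes. So we can solve the extension problems one at a time by pushouts. This embeds any finite connected $K$ in a saturated complex that is an increasing union of finite complexes $K'$ with $(K',K)$ negligible.

\begin{prop}\label{hurewicz}
If $\mc K$ is saturated, the Hurewicz map $\pi_m(\mc K)\to H_m(\mc K)$ is injective for all $m\ge1$. Consequently, attaching a null-homologous cell gives a negligible pair.
\end{prop}

\begin{proof}
By \eqref{kill}, the first assertion in degree $m$ implies the second for $(m+1)$-cells. For $1$-cells the second assertion is trivial.

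Proposition \ref{basic} (c) gives two relative moves,
\begin{align}
(S^m\cup_2e^{m+1},S^m)&\quad\text{and}\quad(S^m\vee S^{m+1},S^m),\label{two}\\
(S^p\times S^q,S^p\vee S^q)&\quad\text{and}\quad(S^p\vee S^q\vee S^{p+q},S^p\vee S^q).\label{whitehead}
\end{align}
For \eqref{two}, let $Q=S^{m-1}$, let $w$ be the square of the collapse $\Sigma Q_+\to S^m$, and let $h$ be a right homotopy inverse of the collapse. For \eqref{whitehead}, let $Q=S^{p-1}\times S^{q-1}$, and let $u,v:\Sigma Q_+\to S^p\vee S^q$ be induced by the projections. The commutator
$$
w=uvu^{-1}v^{-1}=u^2(u^{-1}v)^2(v^{-1})^2
$$
is the collapse $\Sigma Q_+\to S^{p+q-1}$ followed by the Whitehead product, up to sign. Again let $h$ be a right homotopy inverse of the collapse.

So the pairs on the left are negligible. Hence all homotopy groups of $\mc K$ have exponent $2$, and $\pi_1$ acts trivially on them. This proves the case $m=1$.

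Let $m\ge2$, and assume the result in lower degrees for all saturated complexes. Linear retractions $H_i(\mc K)\to\pi_i(\mc K)$ define a map
$$
\mc K\to G=\prod_{0<i<m}K(\pi_i(\mc K),i),
$$
which we regard as an inclusion. The pair $(G,\mc K)$ is $m$-connected. The relative Hurewicz theorem gives
\begin{equation}\label{relative}
H_{m+1}(G,\mc K)\cong\pi_{m+1}(G,\mc K)\cong\pi_m(\mc K),
\end{equation}
and the boundary map to $H_m(\mc K)$ is the Hurewicz map. So we must show that $H_{m+1}(\mc K)\to H_{m+1}(G)$ is surjective.

Call a closed connected $(m+1)$-manifold $N$ \emph{liftable} if, for every saturated $\mc K$ and every map $N\to G$, the image of $[N]$ comes from $H_{m+1}(\mc K)$. The sphere $S^{m+1}$ is liftable because $\pi_{m+1}(G)=0$.

\begin{lem}\label{lift}
Let $Z$ be a point or a product of spheres and projective spaces of positive dimensions, and let $\xi$ be a vector bundle on $Z$ of rank at least $2$. Suppose that the closed $(m+1)$-manifold $N$ is obtained from a complex $N_0$ of dimension at most $m$ by attaching $D(\xi)$ along $S(\xi)$. Suppose also that $N$ and $N_0\cup_ZS(\xi\oplus\R)$ differ by a move relative to $N_0$. If $S(\xi\oplus\R)$ is liftable, then so is $N$.
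\end{lem}

\begin{proof}
Put $N'=S(\xi\oplus\R)$. The standard cell structure of $Z$ has zero differential, and $N'$ is obtained from the section $Z$ by attaching one cell over each cell of $Z$. Counting Betti numbers shows that these cells are null-homologous. All but the top one have dimension at most $m$, so by induction they give negligible pairs.

Let $N''$ be $N'$ without its top cell. Consider a map $N''\to K$, and embed $K$ in a saturated complex $\mc K$ as above. The map extends to $N'\to G$, since $\pi_m(G)=0$. Under \eqref{relative} the image of $[N']$ is the class of the attaching map of the top cell. It is zero because $N'$ is liftable. By \eqref{kill} the pair $(N',N'')$ is negligible. Hence so are $(N',Z)$ and $(N,N_0)$.

Now let $\varphi:N\to G$ be any map. As $\dim N_0\le m$, we may assume that $\varphi(N_0)\subset\mc K$. Since $\mc K$ is saturated, $\varphi|N_0$ extends to a map $\varphi':N\to\mc K$. The restrictions of $\varphi$ and $\varphi'$ to $D(\xi)$ fit together to give a map $N'\to G$, which takes $[N']$ to $\varphi_*[N]+\varphi'_*[N]$. So $\varphi_*[N]$ comes from $\mc K$.
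\end{proof}

\begin{lem}\label{span}
Let $G'$ be a finite product of spaces $K(\Z/2,i)$, $i\ge1$, and let $a\ge1$. Every class $c\in H_a(G')$ is a sum of images of fundamental classes of products of projective spaces. If $\langle x^a,c\rangle=0$ for all $x\in H^1(G')$, these products can be chosen to have at least two factors of positive dimension.
\end{lem}

\begin{proof}
By \cite{serre}, the primitive classes of $H^*(K(\Z/2,i))$ are spanned by the admissible monomials $Sq^I\iota$ of excess at most $i$. These remain independent under the map $(\proj^\infty)^i\to K(\Z/2,i)$ given by $x_1\cdots x_i$. Dually, the image of this map in homology generates the Pontryagin ring. With the K\"unneth formula this proves the first assertion.

For $i\ge2$ the map is null-homotopic on each coordinate axis. So in a K\"unneth basis of $H_a(G')$, the only elements that may require a single factor $\proj^a$ are the classes $[\proj^a]$ in the factors $K(\Z/2,1)$. Their coefficients in $c$ are numbers of the form $\langle x^a,c\rangle$.
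\end{proof}

By Lemma \ref{span} it remains to show that products of projective spaces of dimension $m+1$ are liftable.

First consider products of spheres. Multiply \eqref{whitehead} by a product of spheres $Q$, and apply Lemma \ref{lift} with $Z=Q$ and $\xi=\R^{p+q}$. We find that $S^p\times S^q\times Q$ is liftable if $S^{p+q}\times Q$ is. By induction all products of spheres are liftable. In particular $(\proj^1)^{m+1}$ is liftable.

For products of projective spaces we use descending induction on the number of factors. Consider $\proj^a\times Q$, with $a\ge2$. Let $\eta$ be the tautological line bundle on $\proj^{a-2}$, and let $N'=S(\eta\oplus\R^2)$. A map $N'\times Q\to G$ is given by finitely many cohomology classes. By the K\"unneth formula it factors up to homotopy as
$$
N'\times Q\overset{\psi\times1}{\longrightarrow}G'\times Q\longrightarrow G,
$$
with $G'$ as in Lemma \ref{span}. Every $x\in H^1(N')$ comes from $\proj^{a-2}$, so $x^a=0$. Therefore $\psi_*[N']$ is a sum of classes of products with at least two factors. By induction $N'\times Q$ is liftable.

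Now use Proposition \ref{basic} (a) over $\proj^{a-2}$, with $A=B=\R\oplus\eta$ and $x_0=y_0$ the unit vector of $\R$. The map $t$ identifies $S(A)/\pm1$ with $S(A)$. So $S(A)\cup_tD(B)$ is the projective bundle $\proj(\eta\oplus\R^2)$. By Lemma \ref{lift}, $\proj(\eta\oplus\R^2)\times Q$ is liftable. The inclusion $\eta\subset\R^{a-1}$ gives a map $\proj(\eta\oplus\R^2)\to\proj^a$ of degree $1$ mod $2$. Hence $\proj^a\times Q$ is liftable, and Proposition \ref{hurewicz} is proved.
\end{proof}

\begin{cor}\label{point}
Every finite connected complex $K$ satisfies $K\approx\mathrm{point}$.
\end{cor}

\begin{proof}
If $a,a'\in\pi_m(K)$ have the same image in $H_m(K)$, then $K\cup_ae^{m+1}\approx K\cup_{a'}e^{m+1}$. Indeed, these complexes become homotopy equivalent when we attach a null-homologous cell along $a^{-1}a'$.

We use induction on $\dim K$ and on the number of top cells. A connected graph is homotopy equivalent to a wedge of circles. So let $\dim K=m+1\ge2$, let $N$ be the $m$-skeleton, and let $a:S^m\to N$ attach a top cell. If $a$ is zero in $H_m(N)$, we remove this cell by Proposition \ref{hurewicz}.

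Otherwise $a$ has odd degree on some $m$-cell $e$. Attach a second cell $e'$ with the same attaching map as $e$. It is null-homologous, so the class of $K$ is unchanged. Let $N'\cong N$ be the complex obtained from $N\cup e'$ by deleting $e$. Then $N\cup e'\simeq N'\vee S^m$, where the sphere $\iota$ is formed by $e$ and $e'$. The map $a$ is homologous to $a'\cdot\iota$, where $a'$ is its image under the retraction to $N'$. So we may replace $a$ by $a'\cdot\iota$, and then the top cell cancels $\iota$. The result has $m$-skeleton $N'$ and one top cell fewer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite{mp}, each of (2) and (3) implies (1).

Assume (1). By Corollary \ref{point} we have $K\approx K'$. Wedge the terms of a chain from $K$ to $K'$ with enough spheres that no sphere has to be added or removed along the way. We get a chain of moves and homotopy equivalences from $K\vee P$ to $K'\vee P'$, with $P$ and $P'$ wedges of spheres. Since moves preserve Betti numbers, $P=P'$.

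Every element of the Whitehead group of a finite complex $N$ is the torsion of a self-equivalence of $N\vee\bigvee S^2$, given by an invertible matrix over the group ring. So after adding $2$-spheres to $P$, we may assume that all the homotopy equivalences in the chain are simple. Theorem \ref{realize} now gives (2).

Let $N_0,\dots,N_r$ be the simple homotopy types in the chain. The wedge of its $r$ moves is a single move between $N_0\vee\dots\vee N_{r-1}$ and $N_1\vee\dots\vee N_r$. This gives (3), with $P\vee N_1\vee\dots\vee N_{r-1}$ in place of $P$.
\end{proof}

\section{Stable homotopy types}\label{stabletypes}

With moves of high level we can dispense with $P$ in the stable range. We use the twisted transfers $\tau_\gamma$ defined in the Appendix.

\begin{prop}\label{factor}
Let $J$ and $K$ be pointed finite complexes of dimension at most $D$. Let $\delta:J\to K$ be a stable map that is zero in reduced homology. If $k$ is sufficiently large in terms of $D$, there are data as in Proposition \ref{basic} (b) such that $\Sigma^k\delta$ is the composite
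$$
\Sigma^kJ\overset{h}{\longrightarrow}\Th_B\overset{t}{\longrightarrow}\Th_A\overset{\lambda}{\longrightarrow}\Sigma^kK .
$$
So if two stable maps $f,f':J\to K$ agree in homology, then $C(\Sigma^kf)$ and $C(\Sigma^kf')$ differ by a move.
\end{prop}

\begin{proof}
By Proposition \ref{kahnpriddy}, $\delta$ factors through $\tau_\gamma\wedge1_K$ for some $(Q,L,\gamma)$ with $\dim Q\le D$ and $\gamma$ of rank zero. Write $k=j+r$, with $j+1$ divisible by $2^{D+1}$ and $D<r\le D+2^{D+1}$. We assume $j\ge r+D+2$.

Since $r$ and $j$ exceed $\dim Q$, there are bundles $\nu$ and $\alpha$ on $Q$, of ranks $r$ and $j$, with $\gamma=\R^r-\nu$ and $\alpha\oplus\nu\cong\R^k$. Put $A=\R\oplus\alpha$ and $B=L\oplus(\alpha\otimes L)$. Let $y_0$ be the unit vector of $\R$, and let $x_0$ be a unit section of $\alpha\otimes L$. Let $B_0$ be the orthogonal complement of $x_0$ in $B$. The map \eqref{twist} is a fiberwise pointed map between the one-point compactifications of $B_0$ and $\alpha$. It induces a map of Thom spaces
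\begin{equation}\label{thom}
Q^{B_0\oplus\nu}\longrightarrow Q^{\alpha\oplus\nu}=\Sigma^kQ_+\longrightarrow S^k .
\end{equation}

We claim that \eqref{thom} is stably $\Sigma^k\tau_A$, up to an equivalence of its source. The preimage of $-y_0$ under $t$ is the double cover $\{y_0\otimes\ell\ ;\ \ell\in S(L)\}$. At $y_0\otimes\ell$ the fiberwise derivative of $t$ is $v\otimes\ell\mapsto-2r_{x_0}v$, for $v\in\alpha$. So $t$ is fiberwise homotopic to the Pontryagin-Thom collapse onto this double cover, which is the transfer, followed by this derivative. After we add the outward normals to the spheres, the derivative is the isomorphism $B\cong A$ given by $\ell$, followed by an automorphism of $A$ defined on $Q$. The complement of $x_0$ in $S(B)$ is fiberwise contractible. So the framings of the fibers by outward normals and by stereographic projection also differ, up to homotopy, by an automorphism defined on $Q$. This proves the claim.

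Now $A=\gamma+\R^{j+1}$. So by Lemma \ref{period} we may replace $\tau_A$ by $\tau_\gamma$.

Let $Z=S(\nu\oplus\R)\times K$, and pull back the bundles and sections to $Z$. Collapsing a section of $S(\nu\oplus\R)$ and the base point of $K$ gives maps
$$
\Th_B\to Q^{B_0\oplus\nu}\wedge K,\qquad \Th_A\to Q^{\alpha\oplus\nu}\wedge K
$$
that commute with $t$. Let $\lambda$ be the second map followed by the projection to $\Sigma^kK$. The first map has a stable right inverse, since it is obtained by collapsing retracts. So $\Sigma^k\delta=\lambda th$ for a stable map $h$. The space $\Th_B$ is $(j-1)$-connected and $\dim\Sigma^kJ\le2j-2$. By the Freudenthal theorem $h$ is a map of spaces, and the equation holds up to homotopy of maps of spaces. The last assertion follows from Proposition \ref{basic} (b).
\end{proof}

\begin{thm}\label{stable}
Let $K$ and $K'$ be finite connected complexes of dimension at most $d$. Let $k$ be sufficiently large in terms of $d$, and then let $n$ be sufficiently large. The manifolds $M_n(\Sigma^kK)$ and $M_n(\Sigma^kK')$ are small equivalent if and only if $K$ and $K'$ have the same $\Z/2$ Betti numbers.
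\end{thm}

\begin{proof}
Necessity follows from \cite{mp}. For sufficiency we work with finite spectra that have cells in dimensions $-1,\dots,d+1$. These are $(d+4)$-fold desuspensions of complexes of dimension at most $2d+5$. Let $\sim$ be the equivalence relation generated by $C(f)\sim C(f')$, where $f$ and $f'$ are maps between such spectra that agree in homology. It is compatible with wedge sums. By Proposition \ref{factor} and Theorem \ref{realize}, it suffices to prove the following: a finite spectrum $N$ with cells in dimensions $0,\dots,d+1$, and with $\Z/2$ homology in degrees at most $d$, is equivalent to a wedge of spheres. The Betti numbers determine this wedge.

Suppose $H_*(N)\ne0$, and let $i$ be the lowest degree with $H_i(N)\neq0$. By the Hurewicz theorem modulo odd torsion, there is a map $S^i\to N$ that is nonzero in homology. Let $N'$ be its cone. Then $N$ is the cone of a map $\Sigma^{-1}N'\to S^i$ that is zero in homology, so $N\sim S^i\vee N'$. The spectrum $N'$ satisfies our hypotheses and has smaller total Betti number. So we may assume $H_*(N)=0$.

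Then the integral homology of $N$ is finite of odd order and lies in degrees at most $d$. If it is nonzero, choose an element of prime order $p$ in the lowest degree $i$. It gives a map from the Moore spectrum $C(p:S^i\to S^i)$ to $N$ that is injective in integral homology. If $N'$ is the cone, then $N\sim C(p)\vee N'$ as before. Since $p$ is odd, $C(p)\sim C(1)\simeq *$. The integral homology of $N'$ has smaller order and lies in the same degrees, so $N'$ has a cell structure of the required kind. By induction $N\sim *$.
\end{proof}

\begin{question}
Can one take $P$ to be a point in Theorem \ref{main}? We do not know, even for (2). Nor do we classify arbitrary closed manifolds up to small equivalence; the manifolds $M_n(K)$ all bound parallelizable manifolds.
\end{question}

\section{Generalized homology theories}

Let $E$ be a spectrum. Suppose that $X_0$ and $X_1$ are small resolutions of a compact irreducible real algebraic variety $X$, and that both are isomorphisms over the Zariski open set $X^\circ$. We say that $E$ is \emph{compatible with small resolutions} if in every such situation there is an isomorphism $E_*(X_0)\cong E_*(X_1)$ commuting with the maps from $E_*(X^\circ)$. This holds whenever $E_*$ has an intersection version that receives a map from $E_*(X^\circ)$ and is computed, together with this map, by small resolutions.

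\begin{thm}\label{theories}
A spectrum $E$ is compatible with small resolutions if and only if it is a wedge of suspensions of the Eilenberg-MacLane spectrum $H=H\Z/2$.
\end{thm}

\begin{proof}
The isomorphism from $H_*(X_\sigma)$ to the intersection homology of $X$ in \cite{mp} is induced by projecting cycles that are in general position. A cycle in $X^\circ$ can be put in general position within $X^\circ$. So $H$ is compatible, and so is any wedge of its suspensions.

Conversely, let $E$ be compatible, and let $\delta$ be a map of finite spectra that is zero in homology. After suspension we may write $\delta=\lambda th$ with target a connected complex $K$, by Proposition \ref{factor}. Apply Theorem \ref{realize} to the move with $U=K\vee\Th_B$ described by \eqref{retraction}. The resulting variety is irreducible, since its resolutions are connected. The kernel of $E_*(U)\to E_*(K_\sigma)$ equals the kernel of $E_*(U)\to E_*(X_\sigma)$, which is independent of $\sigma$. For $\sigma=0$ it contains $\widetilde E_*(\Th_B)$. So $\lambda t$, and therefore $\delta$, is zero in $E$-homology.

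Let $\overline H$ be the fiber of the unit $S^0\to H$. The map $\overline H\to S^0$ is zero in homology. So it is zero in $E$-homology on every finite subspectrum, and hence on $\overline H$. It follows that $\pi_*(E)\to\pi_*(E\wedge H)$ is injective. Now $E\wedge H$ is a wedge of suspensions of $H$, and a linear retraction of $\pi_*(E\wedge H)$ onto $\pi_*(E)$ is induced by a map from $E\wedge H$ to another such wedge $E'$. The composite $E\to E'$ is an isomorphism on homotopy groups.
\end{proof}

\section{Appendix: twisted transfers}

Let $Q$ be a finite complex with a Euclidean line bundle $L$, and let $\widetilde Q=S(L)$ be the associated double cover. For a virtual bundle $\gamma$ on $Q$, the tautological unit vector $\ell$ identifies $\gamma\otimes L$ with $\gamma$ over $\widetilde Q$. The transfer therefore gives a map of Thom spectra
$$
\tau_\gamma:Q^{\gamma\otimes L-\gamma}\longrightarrow\widetilde Q^{\,\gamma\otimes L-\gamma}=\widetilde Q_+\longrightarrow S^0 .
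$$
If the identification is changed by a stable bundle automorphism defined on $Q$, then $\tau_\gamma$ changes by a self-equivalence of its source.

\begin{lem}\label{period}
If $\dim Q\le D$ and $2^{D+1}$ divides $p$, then $\tau_{\gamma+\R^p}$ agrees with $\tau_\gamma$ up to an equivalence of sources.
\end{lem}

\begin{proof}
The bundle $L$ is pulled back from $\proj^D$, and Clifford multiplication trivializes $\R^p\otimes L$ over $\proj^{D+1}$. On the double cover, this trivialization differs from the one given by $\ell$ by a map $S^{D+1}\to GL_p(\R)$. Its restriction to $S^D$ is homotopic to a constant.
\end{proof}

\begin{prop}\label{kahnpriddy}
Let $\delta:J\to K$ be a stable map of pointed finite complexes that is zero in reduced homology. There are $Q$, $L$, $\gamma$, with $\dim Q\le\dim J$ and $\gamma$ of rank zero, such that $\delta$ factors through
$$
\tau_\gamma\wedge1:Q^{\gamma\otimes L-\gamma}\wedge K\to K .
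$$
\end{prop}

\begin{proof}
The bound on $\dim Q$ can be arranged at the end by cellular approximation. By Spanier-Whitehead duality we may replace $J$ by a sphere $S^m$, and $K$ by a suspension of $DJ\wedge K$. Then $\delta$ is represented by a closed stably framed $m$-manifold $N$ with a map to $K$, such that $[N]=0$ in $H_m(K)$. The Stiefel-Whitney classes of $N$ vanish in positive degrees, so all Stiefel-Whitney numbers of this map vanish. By \cite{cf} (\S17) the map extends over a compact manifold $F$ with $\partial F=N$.

Let $\nu$ be a normal bundle of $F$ in Euclidean space, of large rank $r$. The framing of $N$ is an isometry $\nu|N\to\R^r$. Extend it to a generic bundle map $\nu\to\R^r$, and let
$$
\Phi:S(\nu)\to\R^r
$$
be its restriction. The manifold $S(\nu)$ is stably framed, and $0$ is a regular value of $\Phi$. So $\widetilde Q=\Phi^{-1}(0)$ is a closed stably framed $m$-manifold. The preimage of a generic closed ray from the origin meets $\partial S(\nu)$ in a copy of $N$. It is a framed bordism over $K$ between $\widetilde Q$ and $\pm N$.

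Since $\Phi$ is odd, $\widetilde Q$ double covers a submanifold $Q\subset\proj(\nu)$. This is the transverse zero set of a section of $\R^r\otimes L$, where $L$ is the tautological line bundle. Hence
$$
TQ\oplus\R\oplus(\R^r\otimes L)\cong TF\oplus(\nu\otimes L).
$$
Pulled back to $\widetilde Q$, with $L$ trivialized by $\ell$, this is the isomorphism that frames $\widetilde Q$.

Put $\gamma=\R^r-\nu$, which is stably isomorphic to $TF$. The displayed isomorphism identifies the stable normal bundle of $Q$ with $\gamma\otimes L-\gamma$. So $Q\to F\to K$ defines an element of $\pi_m(Q^{\gamma\otimes L-\gamma}\wedge K)$. Its image under $\tau_\gamma\wedge1$ is the framed bordism class of $\widetilde Q\to K$, which is $\pm\delta$.
\end{proof}

\end{document}
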